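\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathfrak{N}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\eav}{e^{\mathrm{av}}}
\newcommand{\eqdi}{\stackrel{d}{=}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Short Proofs of the Error Asymptotics for\\
Free-Knot Spline Approximation of Stochastic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Creutzig, M\"uller-Gronbach, and Ritter determined how fast the average
$L_p$-error of spline approximation with $k$ free knots decays for
integrated Wiener processes and for scalar diffusions. We give short and
elementary proofs of both of their theorems, including the asymptotic
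constants. For the integrated Wiener process the minimal error is compared
in distribution with a single random walk. For diffusions we count
oscillations and penalize knots. The proofs yield slightly more: the
explicit lower bound for $p<\infty$ persists if only the expected number
of knots is bounded, and the diffusion coefficient need only be Lipschitz
continuous.
\end{abstract}

\section{Introduction}

Let $X=(X(t))_{t\ge0}$ be a real-valued process with continuous paths on a
probability space $(\Omega,\mathfrak A,\PP)$. We ask how well its
trajectories can be approximated on $[0,1]$ by piecewise polynomials whose
knots are adapted to the trajectory.

Given $r\in\NN_0$ and $k\in\NN$, write $\Pi_r$ for the polynomials of degree
at most $r$, and $\Phi_{k,r}$ for the set of all functions
\[
\varphi=\sum_{j=1}^k \mathbf 1_{]t_{j-1},t_j]}\cdot\pi_j,
\qquad 0=t_0<\dots<t_k=1,\quad \pi_j\in\Pi_r .
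\]
These sets increase with $k$. Let $1\le p\le\infty$ and $1\le q<\infty$. A
\emph{method} is a measurable mapping $\Xh$ from $\Omega$ into
$\bigcup_k\Phi_{k,r}\subseteq L_p[0,1]$, and
\[
K(\Xh)=\min\{k\in\NN:\Xh\in\Phi_{k,r}\}
\]
is the random number of its pieces. Bounding this number either surely or
on average leads to the minimal errors
\begin{align*}
e_{k,r}(X,L_p,q)&=\inf\bigl\{\bigl(\EE\|X-\Xh\|_{L_p[0,1]}^q\bigr)^{1/q}:
K(\Xh)\le k\bigr\},\\
\eav_{k,r}(X,L_p,q)&=\inf\bigl\{\bigl(\EE\|X-\Xh\|_{L_p[0,1]}^q\bigr)^{1/q}:
\EE K(\Xh)\le k\bigr\}.
\end{align*}
Both are non-increasing in $k$ and $r$ and non-decreasing in $p$ and $q$,
and $\eav_{k,r}\le e_{k,r}$.

For deterministic functions this is a classical problem of nonlinear
approximation, see \cite{D}. Kon and Plaskota \cite{KP} initiated its study
for random functions and found the order of both errors for integrated
Wiener processes when $p=\infty$ and $q=1$. Creutzig, M\"uller-Gronbach, and
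Ritter \cite{CMR} covered all $p$ and $q$, obtained asymptotic constants,
and treated diffusions as well. Building on their results, Slassi \cite{S}
determined the sharp constant of $e_{k,r}(X,L_\infty,q)$ for equations with
additive noise, and Chen \cite{Ch} recently evaluated the constant for
piecewise linear uniform approximation of the Wiener process. The purpose of
this note is to simplify the proofs of the two theorems of \cite{CMR}.

\section{Main Results}

For positive sequences, $a_k\lesssim b_k$ and $b_k\gtrsim a_k$ stand for
$\limsup_k a_k/b_k\le1$, and $a_k\approx b_k$ stands for $\lim_k a_k/b_k=1$.
We write $a_k\asymp b_k$ if $a_k/b_k$ is bounded and bounded away from zero.
As usual, $1/\infty=0$.

Let $W=W^{(0)}$ be a Wiener process and
$W^{(s)}(t)=\int_0^tW^{(s-1)}(u)\,du$ for $s\in\NN$. For integers
$r\ge s\ge0$ put
\[
\alpha=s+1/2,\qquad \beta=\alpha+1/p,
\]
and
\[
\tau=\inf\Bigl\{t>0:\inf_{\pi\in\Pi_r}\|W^{(s)}-\pi\|_{L_p[0,t]}>1\Bigr\}.
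\]
Lemma \ref{renewal} shows that $0<\EE\tau<\infty$. The relevant constants are
\[
c_{r,s,p}=(\EE\tau)^{-\beta},\qquad
b_{s,p}=\alpha^\alpha\cdot p^{-1/p}\cdot\beta^{-\beta}\quad(p<\infty),
\qquad b_{s,\infty}=1 .
\]

\begin{Thm}\label{wiener}
For $r\ge s$, $1\le p\le\infty$, and $1\le q<\infty$,
\[
b_{s,p}\cdot c_{r,s,p}\cdot k^{-\alpha}
\lesssim \eav_{k,r}(W^{(s)},L_p,q)
\le e_{k,r}(W^{(s)},L_p,q)
\lesssim c_{r,s,p}\cdot k^{-\alpha}.
\]
In particular, both errors are $\asymp k^{-\alpha}$, and for $p=\infty$ both
are $\approx c_{r,s,\infty}\cdot k^{-\alpha}$.
\end{Thm}

This contains the three assertions of \cite[Theorem 2]{CMR}. For $p<\infty$
only the order of $\eav_{k,r}$ is obtained there.

Next, let $X$ be the strong solution of
\begin{equation}\label{sde}
dX(t)=a(X(t))\,dt+b(X(t))\,dW(t),\qquad X(0)=x_0\in\RR .
\end{equation}

\begin{Thm}\label{diffusion}
Suppose that $a,b:\RR\to\RR$ are Lipschitz continuous and $b(x_0)\ne0$. For
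$r\in\NN_0$, $1\le p\le\infty$, and $1\le q<\infty$,
\[
e_{k,r}(X,L_p,q)\asymp\eav_{k,r}(X,L_p,q)\asymp k^{-1/2}.
\]
\end{Thm}

This contains \cite[Theorem 3]{CMR}, where $b$ is also required to have a
Lipschitz continuous derivative. In both theorems it suffices to bound the
errors for large $k$, since they are finite and non-increasing.

Let us compare the proofs. In \cite{CMR} a path is cut greedily into
intervals with local error $\varepsilon$, the dependence of this partition
on $\varepsilon$ is analyzed, and $\varepsilon$ is then tuned to the path so
that $k$ intervals cover $[0,1]$. The resulting random level is controlled
by small ball and large deviation estimates for $W^{(s)}$, a separate result
on negative moments of means, and a non-uniform error bound in the central
limit theorem. Two further arguments give the lower bounds for $\eav_{k,r}$.

We keep the greedy partition of \cite{CMR} and its renewal structure, the
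count of intervals without a knot, and the choice of the parameter $m$ in
the lower bound. However, we use the level $\varepsilon=1$ only, and we
rescale time instead (Proposition \ref{compare}). None of the tools just
listed is then needed. The upper bound is the law of large numbers, and all
lower bounds follow together from a fourth moment estimate and Jensen's
inequality. In the case $(r,s,p)=(1,0,\infty)$, the reparametrization
\eqref{rescale} and the elementary arguments for Lemma \ref{renewal}(i)
appear in \cite[Lemmas 2.1 and 2.2]{Ch}.

In \cite{CMR} the diffusion case is reduced to the Wiener case, by a
decomposition of $X$ for the upper bound and by a Lamperti transform for the
lower bound. Our proof does not use Theorem \ref{wiener}. The upper bound is
the stopping argument behind the jump inequalities for martingales, see
\cite{B,PX}. For the lower bound we freeze the diffusion coefficient on a
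grid, as is done in \cite{S} for additive noise, and we charge a fixed
penalty for each knot.

\section{Approximation of Deterministic Functions}

Fix $r$ and $p$. For $f\in C[0,\infty[$ and a compact interval $I=[u,v]$ with
$0\le u<v$, let $d_k(f;I)$ be the $L_p(I)$-distance from $f$ to the piecewise
polynomials on $I$ with at most $k$ pieces of degree at most $r$. This
distance is non-increasing in $k$, and it does not decrease if $I$ is
enlarged. Moreover, $\delta(\cdot\,;I)=d_1(\cdot\,;I)$ is a seminorm that
vanishes on $\Pi_r$. A change of variables gives
\begin{equation}\label{rescale}
d_k(f;[u,v])=(v-u)^{1/p}\cdot\inf_{\varphi\in\Phi_{k,r}}
\|f(u+(v-u)\,\cdot\,)-\varphi\|_{L_p[0,1]} .
\end{equation}
The distance to a fixed set is Lipschitz continuous. Hence \eqref{rescale}
is continuous in $(f,u,v)$, and it tends to zero as $v\downarrow u$.

\begin{Lem}\label{count}
Let $0=u_0<\dots<u_m$ and $\delta_j=\delta(f;[u_{j-1},u_j])$.
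\begin{itemize}
\item[(i)] If $\delta_1=\dots=\delta_m=1$, then
\[
d_m(f;[0,u_m])\le m^{1/p},\qquad
d_k(f;[0,u_m])\ge(m-k+1)^{1/p}\quad\text{for }k\le m.
\]
\item[(ii)] If $p=1$, then for all $k\in\NN$ and $\lambda>0$,
\[
d_k(f;[0,u_m])\ge\sum_{j=1}^m\min(\delta_j,\lambda)-k\lambda .
\]
\end{itemize}
\end{Lem}

\begin{proof}
For the upper bound, join the best polynomials on the $m$ intervals.
Conversely, a spline with at most $k$ pieces has a knot in at most $k-1$ of
the open intervals $]u_{j-1},u_j[$. On each of the others it is a
polynomial, so that its error there is at least $\delta_j$. Both lower
bounds follow.
\end{proof}

For a process $X$ with continuous paths put $D_k=d_k(X;[0,1])$. Every method
satisfies $\|X-\Xh\|_{L_p[0,1]}\ge D_{K(\Xh)}$, and
\begin{equation}\label{select}
e_{k,r}(X,L_p,q)=(\EE D_k^q)^{1/q}.
\end{equation}
To see ``$\le$'' in \eqref{select}, note that for continuous $f$ the error
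$\|f-\varphi\|_{L_p[0,1]}$ depends continuously on the knots and coefficients
of $\varphi$. This includes $p=\infty$, where the error is
$\max_j\max_{[t_{j-1},t_j]}|f-\pi_j|$. Thus we may enumerate the elements of
$\Phi_{k,r}$ with rational knots and coefficients and select the first one
whose error is less than $D_k+\eta$. For every $\eta>0$ this defines a
measurable method.

\section{Approximation of Integrated Wiener Processes}

Let $X=W^{(s)}$ with $s\le r$, and abbreviate $d_k(t)=d_k(X;[0,t])$. Stopping
times refer to the usual augmentation of the filtration of $W$. We use two
properties of $X$. First, $X(t\,\cdot)$ has the law of $t^\alpha X$, so that
\eqref{rescale} yields
\begin{equation}\label{scaling}
d_k(t)\eqdi t^\beta\cdot D_k,\qquad t>0.
\end{equation}
Second, for a finite stopping time $\sigma$ let $X_\sigma$ be the $s$-fold
integral of $W(\sigma+\cdot)-W(\sigma)$. By the strong Markov property,
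$X_\sigma$ is a copy of $X$ that is independent of the past up to time
$\sigma$. The $s$-th derivative of $X(\sigma+\cdot)-X_\sigma$ is constant, so
this difference belongs to $\Pi_r$, and
\begin{equation}\label{restart}
\delta(X;[\sigma,\sigma+t])=\delta(X_\sigma;[0,t]),\qquad t>0.
\end{equation}

Define $T_0=0$ and
\[
T_j=\inf\{t>T_{j-1}:\delta(X;[T_{j-1},t])>1\},\qquad j\in\NN,
\]
so that $T_1=\tau$.

\begin{Lem}\label{renewal}
\begin{itemize}
\item[(i)] We have $\tau\eqdi D_1^{-1/\beta}$, and $\EE\tau^x<\infty$ for
every $x\in\RR$.
\item[(ii)] The increments $T_j-T_{j-1}$ are independent copies of $\tau$,
and $\delta(X;[T_{j-1},T_j])=1$ a.s.
\end{itemize}
\end{Lem}

\begin{proof}
Since $t\mapsto d_1(t)$ is continuous and non-decreasing,
$\{\tau<t\}=\{d_1(t)>1\}$. Hence $\tau$ is a stopping time, and
$\PP(\tau<t)=\PP(t^\beta D_1>1)$ by \eqref{scaling}. Almost surely $W$ is not
a polynomial on $[0,1]$, and so
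\[
0<D_1\le\max_{0\le t\le1}|W(t)|.
\]
It follows that $\tau\eqdi D_1^{-1/\beta}$, that $0<\tau<\infty$ a.s., and
that all negative moments of $\tau$ are finite.

Choose $h>0$ with $\theta=\PP(\tau\ge h)<1$. If $\tau\ge nh$, then
$\delta(X;[(j-1)h,jh])\le1$ for $j=1,\dots,n$. By \eqref{restart} these $n$
events are independent, and each has probability $\theta$. Thus
$\PP(\tau\ge nh)\le\theta^n$, which completes the proof of (i).

Continuity gives $d_1(\tau)=1$. Now (ii) follows by induction, because
\eqref{restart} shows that $T_j-T_{j-1}$ is the time $\tau$ associated with
the process $X_{T_{j-1}}$.
\end{proof}

The key step is a two-sided comparison of $D_k$ with the random walk
$(T_j)$.

\begin{Prop}\label{compare}
For $1\le k\le m$ and $y>0$,
\begin{align}
\PP(D_k>y)&\le\PP\bigl(k^{1/p}\cdot T_k^{-\beta}>y\bigr),\label{up}\\
\PP(D_k<y)&\le\PP\bigl((m-k+1)^{1/p}\cdot T_m^{-\beta}<y\bigr).\label{low}
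\end{align}
\end{Prop}

\begin{proof}
Lemma \ref{count}(i) and Lemma \ref{renewal}(ii) give $d_k(T_k)\le k^{1/p}$
and $d_k(T_m)\ge(m-k+1)^{1/p}$ a.s. Define $t$ by $t^\beta y=k^{1/p}$. By
\eqref{scaling} and the monotonicity of $d_k(\cdot)$,
\[
\PP(D_k>y)=\PP\bigl(d_k(t)>k^{1/p}\bigr)\le\PP(T_k<t),
\]
which is \eqref{up}. If instead $t^\beta y=(m-k+1)^{1/p}$, then
\[
\PP(D_k<y)=\PP\bigl(d_k(t)<(m-k+1)^{1/p}\bigr)\le\PP(T_m>t),
\]
which is \eqref{low}.
\end{proof}

In the sequel $\mu=\EE\tau$ and $S_k=T_k/k$.

\begin{proof}[Proof of the upper bound in Theorem \ref{wiener}]
By \eqref{select} and \eqref{up},
\[
\bigl(k^\alpha\cdot e_{k,r}(X,L_p,q)\bigr)^q\le\EE S_k^{-\beta q}.
\]
The law of large numbers gives $S_k\to\mu$ a.s. Since $S_k$ is an average of
copies of $\tau$ and $x\mapsto x^{-2\beta q}$ is convex,
$\EE S_k^{-2\beta q}\le\EE\tau^{-2\beta q}<\infty$. The variables
$S_k^{-\beta q}$ are therefore uniformly integrable, and
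$\EE S_k^{-\beta q}\to\mu^{-\beta q}=c_{r,s,p}^q$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{wiener}]
We may assume $q=1$. Fix $0<\gamma<b_{s,p}\cdot\mu^{-\beta}$ and take
$m=\lceil k\beta/\alpha\rceil\ge k$. Then
\[
\rho_k=k^\alpha\cdot(m-k+1)^{1/p}\cdot m^{-\beta}\longrightarrow b_{s,p}.
\]
Indeed, for $p<\infty$ the limit is
$(p\alpha)^{-1/p}(\alpha/\beta)^\beta$, while for $p=\infty$ we have $m=k$
and $\rho_k=1$. Hence there exists $\eta>0$ with
$(\rho_k/\gamma)^{1/\beta}\ge\mu+\eta$ for large $k$. For these $k$,
\eqref{low} and $\EE\tau^4<\infty$ imply
\begin{equation}\label{tail}
\PP(D_k<\gamma k^{-\alpha})\le\PP(S_m>\mu+\eta)
\le\eta^{-4}\cdot\EE(S_m-\mu)^4=O(k^{-2}).
\end{equation}
As this bound is summable, the events
\[
A_L=\{D_\ell\ge\gamma\ell^{-\alpha}\text{ for all }\ell\ge L\}
\]
satisfy $\PP(A_L)\to1$ as $L\to\infty$.

Fix $L$ with $\PP(A_L)>0$, and let $\Xh$ be any method such that $K=K(\Xh)$
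has mean at most $k$. On $A_L$ we have
\[
\|X-\Xh\|_{L_p[0,1]}\ge D_K\ge D_{K+L}\ge\gamma\cdot(K+L)^{-\alpha}.
\]
Moreover, $\EE(K+L\mid A_L)\le(k+L)/\PP(A_L)$. Jensen's inequality for
$\PP(\cdot\mid A_L)$ therefore gives
\[
\EE\|X-\Xh\|_{L_p[0,1]}\ge\gamma\cdot\PP(A_L)^{1+\alpha}\cdot(k+L)^{-\alpha}.
\]
Thus $\liminf_k k^\alpha\cdot\eav_{k,r}(X,L_p,1)\ge
\gamma\cdot\PP(A_L)^{1+\alpha}$. Let $L\to\infty$ and then
$\gamma\uparrow b_{s,p}\cdot c_{r,s,p}$.
\end{proof}

\begin{Rem}{\rm
The fourth moment estimate in \eqref{tail} also applies to \eqref{up}, and
gives $\PP(D_k>\gamma k^{-\alpha})=O(k^{-2})$ for $\gamma>c_{r,s,p}$. By the
Borel--Cantelli lemma we obtain pathwise bounds as in \cite{CMR}, namely
\[
b_{s,p}\cdot c_{r,s,p}\cdot k^{-\alpha}\lesssim D_k\lesssim
c_{r,s,p}\cdot k^{-\alpha}\qquad\text{a.s.}
\]
In addition to its two theorems, \cite{CMR} determines the error of a
specific spline built from the tuned partition. That spline plays no role
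here.
}\end{Rem}

\section{Approximation of Diffusion Processes}

Now $X$ denotes the solution of \eqref{sde} under the assumptions of Theorem
\ref{diffusion}. Constants $C$ may change from line to line, and they depend
only on $a$, $b$, $x_0$, and $q$. We use the standard estimates
\begin{equation}\label{moments}
\EE\max_{0\le t\le1}|X(t)|^{2q}<\infty,\qquad
\EE|X(t)-X(u)|^2\le C\cdot(t-u)
\end{equation}
for $1\le q<\infty$ and $0\le u\le t\le1$, see \cite[Problem 5.3.15]{KS}.

\subsection{Upper Bounds}

By monotonicity we may take $p=\infty$ and $r=0$. Burkholder's inequality
\cite{Bu} states that every martingale $(M_j)_{j=0}^k$ with $M_0=0$ satisfies
\begin{equation}\label{burk}
\EE\Bigl(\sum_{j=1}^k(M_j-M_{j-1})^2\Bigr)^q\le C_q\cdot\EE|M_k|^{2q},
\qquad 1\le q<\infty,
\end{equation}
where $C_q$ depends only on $q$.

\begin{proof}[Proof of the upper bound in Theorem \ref{diffusion}]
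For $\varepsilon>0$ let $\sigma_0=0$ and
\[
\sigma_j=\min\bigl(1,\inf\{t\ge\sigma_{j-1}:
|X(t)-X(\sigma_{j-1})|\ge\varepsilon\}\bigr),
\]
and put
\[
Q=\sum_{j=1}^k\bigl(X(\sigma_j)-X(\sigma_{j-1})\bigr)^2 .
\]
If $\sigma_k=1$, the step function with value $X(\sigma_{j-1})$ on
$]\sigma_{j-1},\sigma_j]$ shows that $D_k\le\varepsilon$. If $\sigma_k<1$,
then $Q=k\varepsilon^2$. Consequently,
\[
\PP(D_k>\varepsilon)\le(k\varepsilon^2)^{-q}\cdot\EE Q^q .
\]
Consider the martingale $M(t)=\int_0^tb(X(u))\,dW(u)$. The triangle
inequality in $\RR^k$ gives
\[
Q^{1/2}\le\int_0^1|a(X(u))|\,du+
\Bigl(\sum_{j=1}^k\bigl(M(\sigma_j)-M(\sigma_{j-1})\bigr)^2\Bigr)^{1/2}.
\]
By \eqref{moments} the integral has a finite moment of order $2q$, and hence
so does $M(1)=X(1)-x_0-\int_0^1a(X(u))\,du$. By optional sampling,
$(M(\sigma_j))_j$ is a martingale with
$\EE|M(\sigma_k)|^{2q}\le\EE|M(1)|^{2q}$. Thus \eqref{burk} yields
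$\EE Q^q\le C$, uniformly in $k$ and $\varepsilon$. We conclude that
$\PP(k^{1/2}D_k>y)\le C\cdot y^{-2q}$ for all $y>0$. Integration gives
$\EE(k^{1/2}D_k)^q\le1+C$, and \eqref{select} finishes the proof.
\end{proof}

\subsection{Lower Bounds}

Here we may take $p=q=1$. Recall that $Z=\delta(W;[0,1])$ is a.s.\ positive.
The function
\[
g(t)=\EE\min\bigl(|b(X(t))|,1\bigr)\cdot\EE\min(Z,1)
\]
is continuous and non-negative with $g(0)>0$. Hence
$\kappa=\int_0^1g(t)\,dt>0$.

\begin{proof}[Proof of the lower bound in Theorem \ref{diffusion}]
For $n\in\NN$ put $u_j=j/n$, $I_j=[u_{j-1},u_j]$, $B_j=b(X(u_{j-1}))$, and
$\lambda=n^{-3/2}$. For $t\in I_j$ we have
\[
X(t)=X(u_{j-1})+B_j\cdot(W(t)-W(u_{j-1}))+R_j(t)
\]
with
\[
R_j(t)=\int_{u_{j-1}}^ta(X(u))\,du+\int_{u_{j-1}}^t\bigl(b(X(u))-B_j\bigr)\,dW(u).
\]
The It\^o isometry, the Lipschitz conditions, and \eqref{moments} give
$\EE|R_j(t)|\le C/n$, so that $\EE\|R_j\|_{L_1(I_j)}\le C/n^2$.

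By \eqref{scaling} and \eqref{restart} with $s=0$ we have
$\delta(W;I_j)=\lambda Z_j$, where $Z_j$ is a copy of $Z$ independent of
$B_j$. Since $\delta(\cdot\,;I_j)$ is a seminorm that vanishes on constants
and is bounded by the $L_1(I_j)$-norm,
\[
\delta(X;I_j)\ge\lambda\cdot|B_j|\cdot Z_j-\|R_j\|_{L_1(I_j)} .
\]
Using $\min(xy,1)\ge\min(x,1)\cdot\min(y,1)$ for $x,y\ge0$, we obtain
\[
\EE\min\bigl(\delta(X;I_j),\lambda\bigr)\ge\lambda\cdot g(u_{j-1})-C/n^2 .
\]

Let $\Xh$ be any method with $\EE K(\Xh)\le k$. Apply Lemma \ref{count}(ii) to
each path, with $K(\Xh)$ pieces. The bound is linear in the number of
pieces, so that taking expectations gives
\[
\EE\|X-\Xh\|_{L_1[0,1]}\ge n^{-1/2}\cdot
\Bigl(\frac1n\sum_{j=1}^ng(u_{j-1})-\frac{C}{n^{1/2}}-\frac kn\Bigr).
\]
For $n=\lceil2k/\kappa\rceil$ the expression in parentheses tends to
$\kappa/2$ as $k\to\infty$. Therefore
$\eav_{k,r}(X,L_1,1)\gtrsim(\kappa/2)^{3/2}\cdot k^{-1/2}$.
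\end{proof}

\end{document}
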